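\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\va}{\boldsymbol{\alpha}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vo}{\boldsymbol{0}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Polynomial trajectories over expanding boxes]
{A short proof of the equidistribution of polynomial trajectories over expanding boxes}
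\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G/\Gamma$ be a homogeneous space of finite volume and $\Theta:\bR^k\to G$ a polynomial map. H.~Zhang proved that the trajectory of $\Theta$ equidistributes over the boxes $\prod_i[0,T^{\lambda_i}]$ when the group describing its closure is semisimple. We give a short proof of this theorem. The proof does not use semisimplicity and lets the sides of the boxes tend to infinity independently, so it also answers the question of Shah behind Zhang's work.

Its two devices are a limit measure that records the rescaled parameter together with the point of $G/\Gamma$, and a linearization argument based on maximal dyadic cubes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in a Lie group $G$. By a theorem of Ratner \cite{RatnerDuke}, each orbit of a unipotent flow on $G/\Gamma$ equidistributes in a closed orbit of a subgroup of $G$. Shah \cite{Shah94} extended this from unipotent flows to polynomial maps, in the following framework.

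A \emph{real algebraic group} $G$ is an open subgroup of the group of real points of a linear algebraic group over $\bR$. We realize it inside some $SL_N(\bR)$. A map $\Theta:\bR^k\to G$ is \emph{regular algebraic} if its matrix entries are polynomials. One asks for the limit distribution of $\Theta(\vx)\Gamma$ when $\vx$ is taken uniformly from the boxes
\begin{equation}\label{boxes}
B_n=[0,T_n^{(1)}]\times\cdots\times[0,T_n^{(k)}],\qquad T_n^{(i)}\to\infty\ \text{ for each } i.
\end{equation}
Shah found the limit for maps of \emph{product type}, $\Theta(\vx)=\Theta_k(x_k)\cdots\Theta_1(x_1)$, and for general maps when the boxes are replaced by balls \cite[Theorem 1.1 and Corollary 1.2]{Shah94}. He asked about general maps over boxes. Zhang \cite[Theorem 1.2]{Zhang} answered this under two extra hypotheses, recalled in Remark \ref{rem:zhang}. We give a simpler proof of Zhang's theorem, in which neither hypothesis is needed.

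\begin{theorem}\label{main}
Let $\Gamma\subset G_1$ be closed subgroups of a real algebraic group $G$, and suppose that $G_1/\Gamma$ carries a $G_1$-invariant probability measure. Let $\Theta:\bR^k\to G_1$ be regular algebraic with $\Theta(\vo)=e$. Then there is a closed subgroup $F$ of $G_1$ containing $\Theta(\bR^k)$, whose orbit $F\Gamma/\Gamma$ is closed and carries an $F$-invariant probability measure $\mu_F$, such that
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac1{|B_n|}\int_{B_n}f(\Theta(\vx)\Gamma)\,d\vx=\int_{F\Gamma/\Gamma}f\,d\mu_F
\end{equation}
for all boxes as in \eqref{boxes} and all $f\in C_c(G/\Gamma)$. If there is a smallest closed subgroup of $G_1$ that contains $\Theta(\bR^k)$ and has a closed orbit through $e\Gamma$, then $F$ can be taken to be that subgroup.
\end{theorem}

\begin{remark}\label{rem:zhang}
Zhang's theorem is the case where this smallest subgroup is semisimple and algebraic, and $T_n^{(i)}=T_n^{\lambda_i}$ with fixed $\lambda_i>0$. The case of general boxes is left open in \cite{Zhang}, and we know of no later treatment of it. In one variable, Bersudsky, Shah and Xing \cite{BSX} have extended Shah's theorem to non-contracting curves definable in polynomially bounded o-minimal structures. We use no result of \cite{Zhang} or \cite{BSX}, and none of the equidistribution or linearization theorems of \cite{Shah94}.
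\end{remark}

\begin{example}
Let $\Gamma$ be a lattice in $G=SL_2(\bR)$, and let
\[
\Theta(x_1,x_2)=\begin{pmatrix}1+x_1x_2&x_1^2\\-x_2^2&1-x_1x_2\end{pmatrix}.
\]
This map is not of product type, because it differs from $\Theta(0,x_2)\Theta(x_1,0)$. Its values on the two axes generate $G$. Hence its trajectory equidistributes in $G/\Gamma$ over $[0,e^n]\times[0,n]$. These boxes are outside the scope of Zhang's theorem.
\end{example}

We deduce Theorem \ref{main} from a statement about Lie groups that is better suited to induction. For a smooth map $\Theta$ from $\bR^k$ to a Lie group $G$ with Lie algebra $\fg$, consider the logarithmic derivatives
\[
D_i\Theta(\vx)=\frac{d}{ds}\Big|_{s=0}\Theta(\vx+s\ve_i)\Theta(\vx)^{-1}\in\fg,\qquad 1\le i\le k.
\]
We call $\Theta$ \emph{polynomial of degree at most $l$} if $\Ad\circ\Theta$ and all the $D_i\Theta$ are polynomial maps of degree at most $l$. This property persists if we replace $G$ by a closed subgroup containing $\Theta(\bR^k)$, or by its quotient by a closed normal subgroup. A regular algebraic map is polynomial, since both $\Theta$ and $\Theta^{-1}$ have polynomial entries.

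\begin{theorem}\label{lie}
Let $\Gamma$ be a lattice in a connected Lie group $G$, and let $\mu_X$ be the invariant probability measure on $X=G/\Gamma$. Let $\Theta:\bR^k\to G$ be polynomial with $\Theta(\vo)=e$, and let $L$ be the closed subgroup generated by $\Theta(\bR^k)$. If $L\Gamma$ is dense in $G$, then
\[
\lim_{n\to\infty}\frac1{|B_n|}\int_{B_n}f(\Theta(\vx)\Gamma)\,d\vx=\int_Xf\,d\mu_X
\]
for all boxes as in \eqref{boxes} and all $f\in C_c(X)$.
\end{theorem}

To describe the proof, rescale $B_n$ to the cube $Q=[0,1]^k$ by setting
\[
\theta_n(\va)=\Theta(T_n^{(1)}\alpha_1,\dots,T_n^{(k)}\alpha_k).
\]
Near a parameter $\va$, the trajectory of $\theta_n$ follows a unipotent subgroup $\exp(\bR Y(\va))$. The obstacle is that this subgroup varies with $\va$. Zhang makes it constant by a conjugation depending on $\va$, following the twisting technique of \cite{Shah09}, and removes the twist afterwards. That step uses the finiteness of the number of nilpotent conjugacy classes, and hence semisimplicity.

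We let the subgroup vary, and study the probability measures $\nu_n$ on $Q\times X$ given by
\begin{equation}\label{nu}
\int\varphi\,d\nu_n=\int_Q\varphi(\va,\theta_n(\va)\Gamma)\,d\va.
\end{equation}
Along a subsequence they tend to a measure invariant under the single flow $(\va,x)\mapsto(\va,\exp(sY(\va))x)$. Ratner's theorem applies to each orbit of this flow. Its singular sets are cut out by the equation $Y(\va)\wedge w=0$, which is polynomial in $\va$, so the dependence on $\va$ costs nothing in the linearization. No twisting is needed. Two other parts of \cite{Zhang} also shrink. One lemma on dyadic cubes replaces the Besicovitch coverings and the induction over self-intersections, and a normalization of $D_i\theta_n$ replaces the Taylor expansions in real powers of $T_n$.

The outline (nondivergence, unipotent invariance, linearization, induction on dimension) is that of \cite{Shah94}, which \cite{Zhang} also follows. Section \ref{sec:lin} is a version of the linearization method of Dani and Margulis \cite{DM}, with a minimal singular set of positive measure as in Mozes and Shah \cite{MS}. Obtaining unipotent invariance from rescaled increments is an idea found in \cite{Shah94,EMS,Zhang}, and for a single curve Xing \cite{Xing} expresses it through the logarithmic derivative. The limits of \eqref{nu} are Young measures, and our choice of cubes is the Calder\'on--Zygmund stopping time.

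We use the following conventions.

(1) Degree means total degree, $\ve_1,\dots,\ve_k$ is the standard basis of $\bR^k$, and $|E|$ is the Lebesgue measure of a set $E\subset\bR^k$.

(2) An element $Y\in\fg$ is called nilpotent if $\ad Y$ is nilpotent. The group $G$ acts on the exterior algebra $\bigwedge\fg$ through $\Ad$, and $\|\cdot\|$ is a fixed Euclidean norm on $\bigwedge\fg$.

(3) Sections \ref{sec:nondiv}--\ref{sec:inv} take place in the setting of Theorem \ref{lie}, with $\Theta$ of degree at most $l$, where $l\ge1$.

Section \ref{sec:nondiv} records that the measures $\nu_n$ lose no mass. Section \ref{sec:lin} treats the singular sets, and Section \ref{sec:inv} constructs $Y$. Both theorems are proved in Section \ref{sec:proof}. A routine reduction from closed subgroups to lattices is postponed to Section \ref{sec:red}.

\section{Nondivergence of the joint distributions}\label{sec:nondiv}

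We quote the Dani--Margulis nondivergence theorem in the form that Shah gave it for polynomial maps.

\begin{theorem}[{\cite[Theorem 3.1]{Shah94}}]\label{nondiv}
For every $\epsilon>0$ and $l\in\bN$ there is a compact set $K\subset X$ such that
\[
|\{\va\in Q:\theta(\va)\Gamma\in K\}|>1-\epsilon
\]
for every polynomial $\theta:\bR^k\to G$ of degree at most $l$ with $\theta(\vo)=e$.
\end{theorem}

This is the cited theorem for the convex set $(0,1)^k$ and a fixed compact neighborhood of $e\Gamma$. It applies to every $\theta_n$, so the sequence $(\nu_n)$ is tight. This gives the following.

\begin{corollary}\label{tight}
Every subsequence of $(\nu_n)$ has a further subsequence converging weakly to a probability measure $\nu$ on $Q\times X$. The projection of $\nu$ to $Q$ is Lebesgue measure.
\end{corollary}

\section{Linearization near singular sets that vary with the parameter}\label{sec:lin}

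The only measure estimate in this section is the following elementary one.

\begin{lemma}\label{dyadic}
For every $d\in\bN$ and $\eta>0$ there is $\epsilon\in(0,1)$ with the following property. Let $(P_j)$ be a countable family of real polynomials on $\bR^k$ of degree at most $d$, and let
\[
E=\bigcup_j\{\va\in Q:\ |P_j(\va)|<\epsilon\ \text{ and }\ |P_{j'}(\va)|>1\text{ for all }j'\neq j\}.
\]
If $|E|>\eta$, then $\sup_Q|P_j|\le1$ for some $j$.
\end{lemma}

\begin{proof}
Choose $\epsilon\in(0,1)$ such that, for every cube $J$ and every polynomial $P$ of degree at most $d$,
\begin{equation}\label{sublevel}
\sup_J|P|\ge1\quad\Longrightarrow\quad|\{\va\in J:|P(\va)|<\epsilon\}|\le2^{-k}\eta|J|.
\end{equation}
To see that this is possible, rescale so that $J=Q$ and $\sup_Q|P|=1$. Such polynomials form a compact set. If there were a counterexample for each $\epsilon=1/m$, a uniform limit of counterexamples would be a nonzero polynomial $P$ with $|Q\cap\{|P|\le\delta\}|\ge2^{-k}\eta$ for all $\delta>0$. It would vanish on a set of positive measure, which is impossible.

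Call a closed dyadic subcube $J$ of $Q$ \emph{low} if $\sup_J|P_j|\le1$ for some $j$. Suppose that $Q$ is not low. By continuity, each point of $E$ lies in a low cube, and hence in a maximal one. Let $J$ be a maximal low cube, with $\sup_J|P_j|\le1$, and let $J'\subset Q$ be its dyadic parent. The definition of $E$ forces $|P_j|<\epsilon$ on $E\cap J$, while maximality gives $\sup_{J'}|P_j|>1$. By \eqref{sublevel},
\[
|E\cap J|\le2^{-k}\eta|J'|=\eta|J|.
\]
The maximal low cubes have disjoint interiors, so summing gives $|E|\le\eta$.
\end{proof}

Next we quote two classical results on unipotent flows.

\begin{theorem}[Ratner \cite{RatnerAnnals,RatnerDuke}]\label{ratner}
For each nilpotent $Y\in\fg$ there is a closed connected subgroup $H=H_Y$ containing $\exp(\bR Y)$ such that $H\Gamma/\Gamma$ is the closure of $\exp(\bR Y)\Gamma/\Gamma$. This orbit carries an $H$-invariant probability measure $\mu_H$, ergodic under $\exp(\bR Y)$, and
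\[
\lim_{T\to\infty}\frac1T\int_0^Tf(\exp(sY)\Gamma)\,ds=\int f\,d\mu_H\qquad\text{for all }f\in C_c(X).
\]
The collection $\cH$ of all the subgroups $H_Y$ is countable.
\end{theorem}

For $H\in\cH$ with Lie algebra $\fh$, fix a nonzero vector $p_H\in\bigwedge^{\dim H}\fh$, with $p_H=1$ if $H$ is trivial. For $Z\in\fg$ and $g\in G$, we have $Z\wedge gp_H=0$ if and only if $Z\in\Ad(g)\fh$.

\begin{theorem}[{Dani--Margulis \cite[Theorem 3.4]{DM}; see also \cite[Theorem 5.1]{Shah94}}]\label{discrete}
For $H\in\cH$, the orbit $\Gamma p_H$ is closed and discrete. Equivalently, its bounded subsets are finite.
\end{theorem}

For the rest of this section, let $Y:\bR^k\to\fg$ be a polynomial map of degree at most $l$ with nilpotent values. For $H\in\cH$, define the singular sets
\begin{align*}
\Sigma_H&=\{(\va,g\Gamma)\in Q\times X:\ Y(\va)\wedge gv=0\text{ for some }v\in\Gamma p_H\},\\
\Sigma_H^*&=\Sigma_H\setminus\bigcup\{\Sigma_{H'}:H'\in\cH,\ \dim H'<\dim H\}.
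\end{align*}
Each $\Sigma_H$ is $\sigma$-compact, so these are Borel sets. Write
\[
H(\va,g)=H_{\Ad(g^{-1})Y(\va)}\in\cH.
\]
Then $(\va,g\Gamma)\in\Sigma_{H(\va,g)}$. In particular, the sets $\Sigma_H$ cover $Q\times X$.

\begin{lemma}\label{unique}
Let $(\va,g\Gamma)\in\Sigma_H^*$, and let $\gamma\in\Gamma$ satisfy $Y(\va)\wedge g\gamma p_H=0$. Then $H(\va,g)=\gamma H\gamma^{-1}$. Moreover, any $v\in\Gamma p_H$ with $Y(\va)\wedge gv=0$ equals $\pm\gamma p_H$.
\end{lemma}

\begin{proof}
The element $\Ad(g^{-1})Y(\va)$ lies in the Lie algebra of $H_1=\gamma H\gamma^{-1}$. The set $H_1\Gamma=\gamma H\Gamma$ is closed, so it contains $H(\va,g)$. Thus $H(\va,g)\cap H_1$ is a closed subgroup of countable index in the connected group $H(\va,g)$. By Baire's theorem it is open, so $H(\va,g)\subset H_1$. The definition of $\Sigma_H^*$ gives $\dim H(\va,g)\ge\dim H$, and equality of the groups follows.

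If $v=\gamma'p_H$ is another solution, then $\gamma'H\gamma'^{-1}=H(\va,g)=\gamma H\gamma^{-1}$. Hence $\gamma^{-1}\gamma'p_H=cp_H$ for some real $c\ne0$. Then $c^mp_H\in\Gamma p_H$ for all $m\in\mathbb Z$, and Theorem \ref{discrete} gives $c=\pm1$.
\end{proof}

\begin{proposition}\label{normal}
Suppose that $\nu_n\to\nu$, and that $\nu(\Sigma_H^*)>0$ for some $H\in\cH$. Then $H$ is normal in $G$.
\end{proposition}

\begin{proof}
Put $\eta=\nu(\Sigma_H^*)/2$ and $d=2l(1+\dim H)$, and take $\epsilon$ from Lemma \ref{dyadic}. For $R,S\in\bN$ let
\[
q(\va,w)=R^{-1}\|w\|^2+S\,\|Y(\va)\wedge w\|^2.
\]
Let $\Omega_{R,S}$ be the set of $(\va,g\Gamma)\in Q\times X$ for which some $v\in\Gamma p_H$ satisfies
\begin{equation}\label{isolated}
q(\va,gv)<\epsilon,\qquad q(\va,gv')>1\quad\text{for all }v'\in\Gamma p_H\setminus\{\pm v\}.
\end{equation}
The second inequality is automatic when $\|gv'\|^2>R$. By Theorem \ref{discrete}, only finitely many $v'$ remain to be checked as $g$ ranges over a compact set. Hence $\Omega_{R,S}$ is open in $Q\times X$.

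Let $(\va,g\Gamma)\in\Sigma_H^*$, and take $v\in\Gamma p_H$ with $Y(\va)\wedge gv=0$. If $R>\|gv\|^2/\epsilon$, the first inequality in \eqref{isolated} holds for every $S$. For each such $R$ the second holds for all large $S$, because the finitely many remaining $v'\neq\pm v$ have $Y(\va)\wedge gv'\ne0$ by Lemma \ref{unique}. Two applications of Fatou's lemma give
\[
\liminf_{R\to\infty}\ \liminf_{S\to\infty}\ \nu(\Omega_{R,S})\ge\nu(\Sigma_H^*)=2\eta.
\]
Fix $R$ and $S$ with $\nu(\Omega_{R,S})>\eta$. Since the set is open, $\nu_n(\Omega_{R,S})>\eta$ for all large $n$.

For such $n$, apply Lemma \ref{dyadic} to the polynomials $P_v(\va)=q(\va,\theta_n(\va)v)$, indexed by the vectors $v\in\Gamma p_H$ up to sign. They have degree at most $d$, and the set $E$ of the lemma has measure exactly $\nu_n(\Omega_{R,S})$. We obtain $v_n\in\Gamma p_H$ with $P_{v_n}\le1$ on $Q$. In particular,
\[
\|\Theta(\vx)v_n\|^2\le R\qquad\text{for all }\vx\in B_n.
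\]
Taking $\vx=\vo$ shows that $(v_n)$ is bounded, so some $v\in\Gamma p_H$ occurs in it infinitely often. The polynomial map $\vx\mapsto\Theta(\vx)v$ is then bounded on $[0,\infty)^k$. It therefore equals $v$ on every ray from $\vo$ in this orthant, and hence everywhere.

So $L$ fixes $v$, and $g^{-1}v\in\Gamma p_H$ for all $g$ in the dense set $L\Gamma$. As $\Gamma p_H$ is closed and discrete and $G$ is connected, this forces $Gv=\{v\}$. Thus $p_H=v$ is fixed by $G$, and $H$ is normal.
\end{proof}

\section{Unipotent invariance of the joint limit measure}\label{sec:inv}

We now construct the map $Y$ to which Section \ref{sec:lin} will be applied.

\begin{lemma}\label{increment}
Suppose that $\Theta$ is not constant. After passing to a subsequence, there are an index $i$, numbers $M_n\to\infty$, and a nonzero polynomial map $Y:\bR^k\to\fg$ of degree at most $l$ with nilpotent values, such that for all $\va\in\bR^k$ and $s\in\bR$,
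\begin{equation}\label{incr}
\lim_{n\to\infty}\theta_n(\va+s\ve_i/M_n)\,\theta_n(\va)^{-1}=\exp(sY(\va)).
\end{equation}
\end{lemma}

\begin{proof}
Choose $i$ with $D_i\Theta\not\equiv0$. Since $B_n\supset Q$ for large $n$,
\[
M_n:=\sup_Q\|D_i\theta_n\|=T_n^{(i)}\sup_{B_n}\|D_i\Theta\|\longrightarrow\infty.
\]
The maps $Y_n=D_i\theta_n/M_n$ lie on the unit sphere of the finite-dimensional space of polynomial maps $\bR^k\to\fg$ of degree at most $l$. Along a subsequence they converge, uniformly on compact sets, to some $Y\neq0$ in that space.

Fix $\va$, and put $g_n(s)=\theta_n(\va+s\ve_i/M_n)\theta_n(\va)^{-1}$. Then
\[
g_n(0)=e,\qquad g_n'(s)g_n(s)^{-1}=Y_n(\va+s\ve_i/M_n).
\]
The last expression tends to $Y(\va)$ uniformly for bounded $s$. Continuous dependence of solutions of differential equations on their coefficients gives \eqref{incr}. Finally, each $\Ad g_n(s)$ is a polynomial in $s$ of degree at most $l$, so the same holds for the limit $\exp(s\ad Y(\va))$. Hence $(\ad Y(\va))^{l+1}=0$.
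\end{proof}

\begin{proposition}\label{invariant}
Suppose that $\nu_n\to\nu$ along the subsequence of Lemma \ref{increment}. Then $\nu$ is invariant under the flow
\[
u_s(\va,x)=(\va,\exp(sY(\va))x).
\]
\end{proposition}

\begin{proof}
Fix $s\in\bR$ and $\varphi\in C_c(\bR^k\times X)$, and put $\varphi_n(\va)=\varphi(\va,\theta_n(\va)\Gamma)$. By \eqref{incr} and the uniform continuity of $\varphi$, for every $\va$ we have
\[
\varphi\bigl(u_s(\va,\theta_n(\va)\Gamma)\bigr)-\varphi_n(\va+s\ve_i/M_n)\longrightarrow0.
\]
Bounded convergence gives
\[
\int\varphi\circ u_s\,d\nu_n=\int_{Q+s\ve_i/M_n}\varphi_n(\va)\,d\va+o(1).
\]
The integral on the right differs from $\int\varphi\,d\nu_n$ by at most $2|s|\sup|\varphi|/M_n$. Letting $n\to\infty$, we get $\int\varphi\circ u_s\,d\nu=\int\varphi\,d\nu$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{lie}]
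We argue by induction on $\dim G$. There is nothing to prove if $\dim G=0$. Otherwise $\Theta$ is not constant, since $L\Gamma$ is dense. Starting from any subsequence, pass to a further one along which Lemma \ref{increment} holds and $\nu_n\to\nu$ as in Corollary \ref{tight}. It suffices to show that $\int f(x)\,d\nu(\va,x)=\int f\,d\mu_X$ for all $f\in C_c(X)$.

The countably many sets $\Sigma_H$ cover $Q\times X$. Choose $H\in\cH$ of least dimension with $\nu(\Sigma_H)>0$. Then $\nu(\Sigma_H^*)=\nu(\Sigma_H)>0$, so $H$ is normal by Proposition \ref{normal}. Consequently
\[
\Sigma_H=\{\va\in Q:Y(\va)\in\fh\}\times X.
\]
The polynomial map $Y$ thus takes values in $\fh$ on a set of positive Lebesgue measure, and hence everywhere. It follows that $\nu(\Sigma_H^*)=\nu(\Sigma_H)=1$. Also $\dim H>0$, because $Y\ne0$.

As $H$ is normal, $g_*\mu_H$ is the unique $H$-invariant probability measure on the orbit $Hg\Gamma/\Gamma$. So
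\[
\bar f(g\Gamma)=\int f(gy)\,d\mu_H(y)
\]
defines a bounded continuous function on $X$ that is constant on $H$-orbits. By Lemma \ref{unique}, $H(\va,g)=H$ for all $(\va,g\Gamma)\in\Sigma_H^*$. Theorem \ref{ratner}, applied to $\Ad(g^{-1})Y(\va)$ and the function $y\mapsto f(gy)$, therefore gives
\[
\lim_{T\to\infty}\frac1T\int_0^Tf(\exp(sY(\va))x)\,ds=\bar f(x)\qquad\text{for $\nu$-almost every }(\va,x).
\]
Integrating, and using Proposition \ref{invariant} and bounded convergence, we find
\begin{equation}\label{average}
\int f(x)\,d\nu(\va,x)=\int\bar f(x)\,d\nu(\va,x).
\end{equation}

The subgroup $H\Gamma/H$ of $G/H$ is closed and countable, hence discrete. It is a lattice, because $\mu_X$ projects to an invariant probability measure on $G/H\Gamma$. The function $\bar f$ descends to a continuous function on $G/H\Gamma$, supported in the compact image of the support of $f$. The image of $\Theta$ in $G/H$ satisfies the hypotheses of the theorem, and $\dim G/H<\dim G$. By induction, the right side of \eqref{average} equals $\int\bar f\,d\mu_X$. Finally, $f\mapsto\int\bar f\,d\mu_X$ is a $G$-invariant probability measure on $X$, so $\int\bar f\,d\mu_X=\int f\,d\mu_X$.
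\end{proof}

In Theorem \ref{main} the group $\Gamma$ need not be discrete. Let $\Gamma^0$ be its identity component. The next lemma is essentially the reduction in \cite[\S2]{Shah94}, and we prove it in Section \ref{sec:red}.

\begin{lemma}\label{reduction}
In the setting of Theorem \ref{main}, let $L$ be the closed subgroup generated by $\Theta(\bR^k)$. There is a closed connected subgroup $F$ of $G_1$ containing $L$ and $\Gamma^0$ such that $\Gamma^0$ is normal in $F$, the group $(F\cap\Gamma)/\Gamma^0$ is a lattice in $F/\Gamma^0$, and $F\Gamma/\Gamma$ is the closure of $L\Gamma/\Gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F$ from Lemma \ref{reduction}. The closed orbit $F\Gamma/\Gamma$ is equivariantly homeomorphic to the quotient of $F/\Gamma^0$ by the lattice $(F\cap\Gamma)/\Gamma^0$. Let $\mu_F$ be its invariant probability measure. Theorem \ref{lie} applies to the image of $\Theta$ in $F/\Gamma^0$ and gives \eqref{limit}.

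Suppose that $F_0$ is the smallest closed subgroup of $G_1$ that contains $\Theta(\bR^k)$ and has $F_0\Gamma/\Gamma$ closed. Then $L\subset F_0\subset F$. Since $L\Gamma/\Gamma$ is dense in $F\Gamma/\Gamma$, we get $F_0\Gamma/\Gamma=F\Gamma/\Gamma$. The measure $\mu_F$ is $F_0$-invariant, so $F$ may be replaced by $F_0$.
\end{proof}

\section{Reduction to the case of a lattice}\label{sec:red}

We use three known facts.

(a) If $\Theta$ is regular algebraic and $\Theta(\vo)=e$, the closed subgroup generated by $\Theta(\bR^k)$ is generated by algebraic unipotent one-parameter subgroups \cite[Proposition 2.1]{Shah94}.

(b) If $\Gamma\subset A\subset G_1$ are closed subgroups and $G_1/\Gamma$ has a finite $G_1$-invariant measure, then $A/\Gamma$ has a finite $A$-invariant measure \cite[Lemma 1.6]{Raghunathan}.

(c) Let $\Lambda$ be a lattice in a connected Lie group, and let $W$ be a subgroup generated by $\Ad$-unipotent one-parameter subgroups. Then $\overline{W\Lambda}=F'\Lambda$ for a closed connected subgroup $F'\supset W$ in which $F'\cap\Lambda$ is a lattice. This is Ratner's orbit closure theorem \cite{RatnerDuke}.

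\begin{proof}[Proof of Lemma \ref{reduction}]
We first show that $L$ normalizes $\Gamma^0$, by the recurrence argument familiar from the Borel density theorem. Let $p$ span the top exterior power of the Lie algebra of $\Gamma$. The continuous map $g\Gamma\mapsto[gp]$ carries the invariant measure on $G_1/\Gamma$ to a $G_1$-invariant probability measure on the projective space of $\bigwedge\fg$, whose support contains $[p]$. Let $u$ be a unipotent one-parameter subgroup of $G_1$. For $w\neq0$ the map $s\mapsto u(s)w$ is polynomial, so $[u(s)w]$ converges to a $u$-fixed point as $s\to\infty$. Hence every recurrent point is fixed. By Poincar\'e recurrence, the closed set of fixed points has full measure, and so it contains $[p]$. Thus $u$ normalizes $\Gamma^0$, and by (a) so does $L$.

Let $N$ be the identity component of the normalizer of $\Gamma^0$ in $G_1$. It contains $L$ and $\Gamma^0$. The group $N\Gamma$ is open in that normalizer, and hence closed in $G_1$. By (b), the space $N\Gamma/\Gamma\cong N/(N\cap\Gamma)$ has a finite $N$-invariant measure. So $\Lambda=(N\cap\Gamma)/\Gamma^0$ is a lattice in $N/\Gamma^0$. By (a), we may apply (c) to the image $W$ of $L$ in $N/\Gamma^0$. The preimage $F\subset N$ of the resulting group $F'$ has all the required properties.
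\end{proof}

\end{document}
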